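\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\CH}{\mathcal C_{N,k,s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Uniqueness for the fractional Hardy--Sobolev--Maz'ya equation]{Uniqueness and Nondegeneracy for the Fractional Hardy--Sobolev--Maz'ya Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
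We prove that the Euler--Lagrange equation of the fractional Hardy--Sobolev--Maz'ya inequality has exactly one positive finite energy solution, up to dilations and translations along the singular set. No minimality or Morse index condition is assumed. The result covers every codimension $k>2s$ and, for $k<N$, includes the sharp Hardy constant. We also show that the solution is nondegenerate, and we deduce a stability estimate for the inequality.
\end{abstract}

\maketitle

\section{Introduction}

Write $x=(x',x'')\in\R^k\times\R^{N-k}$. This article classifies the solutions of
\begin{equation}\label{eq}
\frac{2}{c_{N,s}}(-\Delta)^su-\beta\frac{u}{|x'|^{2s}}=\frac{u^{2^*_t-1}}{|x'|^t}\ \text{ in }\R^N,\qquad u\ge0,\quad u\in\cH\setminus\{0\}.
\end{equation}
Here $2^*_t=\frac{2(N-t)}{N-2s}$, $c_{N,s}$ is the constant in the singular integral defining $(-\Delta)^s$, and $\cH$ is the completion of $C^{0,1}_c(\{x'\ne0\})$ under
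\[
\|u\|^2=[u]^2-\beta\int_{\R^N}\frac{u^2}{|x'|^{2s}}\,dx,\qquad [u]^2=\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy .
\]
Let $\CH$ be the largest $\beta$ for which this form is nonnegative. Equation \eqref{eq} comes from the fractional Hardy--Sobolev--Maz'ya inequality
\begin{equation}\label{hsm}
S\Big(\int_{\R^N}\frac{|u|^{2^*_t}}{|x'|^t}\,dx\Big)^{2/2^*_t}\le\|u\|^2,\qquad u\in\cH,
\end{equation}
in which $S>0$ denotes the best constant. Throughout the article we assume
\begin{equation}\label{range}
\begin{gathered}
N\ge2,\qquad 0<s<1,\qquad 2s<k\le N,\qquad 0\le t<2s,\\
0\le\beta\le\CH,\qquad \beta<\CH\ \text{if }k=N,\qquad(\beta,t)\ne(0,0).
\end{gathered}
\end{equation}
The case $\beta=t=0$ is the Sobolev equation, whose solutions are classified in \cite{CLO}.

For $s=1$ the problem is well understood. It reduces to an ordinary differential equation on hyperbolic space \cite{CFMS}. In this way Mancini and Sandeep \cite{MS} proved uniqueness, and Ganguly and Sandeep \cite{GS} proved nondegeneracy.

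For $0<s<1$ and $2\le k\le N-2$, Mallick \cite{M} proved \eqref{hsm} and the existence of extremals, together with cylindrical symmetry and a pointwise upper bound for solutions. Extremals for $\beta=0$ were obtained by Chen and Yang \cite{CY}. Kijaczko and Sahu \cite{KS} extended the inequality to all $1\le k<N$. To our knowledge, neither uniqueness nor nondegeneracy was known for any $k<N$, even for extremals.

More is known for the point singularity $k=N$. Existence is treated in \cite{GhSh,DMPS}. Uniqueness of minimizers and nondegeneracy are due to Musina and Nazarov \cite{MN} for $\beta=0$, and to Ao, DelaTorre and Gonz\'alez \cite{ADG} in the radial class with a Hardy potential. De Nitti, Glaudo and K\"onig \cite{DGK} proved nondegeneracy and stability. These uniqueness theorems, like those of Frank, Lenzmann and Silvestre \cite{FL,FLS} for the fractional Schr\"odinger equation, concern ground states. For the latter equation, uniqueness among all positive solutions has been obtained on the line for certain exponents \cite{FW,JZZ}.

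Our main result applies to all solutions of \eqref{eq}.

\begin{thm}\label{main}
Assume \eqref{range}. Then \eqref{eq} has a solution $U$, and its solutions are exactly the functions
\[
\lambda^{\frac{N-2s}2}\,U\big(\lambda x',\lambda(x''-x_0'')\big),\qquad\lambda>0,\quad x_0''\in\R^{N-k}.
\]
The set $\mathcal M$ of functions giving equality in \eqref{hsm} consists of their real multiples.
\end{thm}

\begin{thm}\label{nondeg}
Assume \eqref{range}. The weak solutions $w\in\cH$ of
\[
\frac{2}{c_{N,s}}(-\Delta)^sw-\beta\frac{w}{|x'|^{2s}}=(2^*_t-1)\frac{U^{2^*_t-2}}{|x'|^t}\,w
\]
are the linear combinations of $\frac{N-2s}2U+x\cdot\nabla U$ and $\partial_{x_j}U$, $k<j\le N$. Moreover, there is $c>0$ such that
\begin{equation}\label{stab}
\|u\|^2-S\Big(\int_{\R^N}\frac{|u|^{2^*_t}}{|x'|^t}\,dx\Big)^{2/2^*_t}\ge c\inf_{z\in\mathcal M}\|u-z\|^2,\qquad u\in\cH .
\end{equation}
\end{thm}

Both theorems rest on the following description of solutions. Let $\tilde\alpha\in[0,\frac{k-2s}2]$ be the exponent for which $|x'|^{-\tilde\alpha}$ is annihilated by the left side of \eqref{eq}.

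\begin{thm}\label{shape}
Assume \eqref{range}. After a dilation and a translation in $x''$, every solution of \eqref{eq} has the form
\[
u(x)=|x'|^{-\frac{N-2s}2}v(r),\qquad \cosh r=\frac{1+|x|^2}{2|x'|},\quad r\ge0,
\]
where $v$ is strictly decreasing, $(\cosh r)^{\frac{N-2s}2}v$ is nondecreasing, and $\log v$ is concave. For some $c>0$,
\begin{equation}\label{lower}
u(x)\ge\frac{c}{|x'|^{\tilde\alpha}\,(1+|x|^{N-2s-2\tilde\alpha})}.
\end{equation}
\end{thm}

Estimate \eqref{lower} matches the upper bound of \cite[Theorem 1.3]{M}. The range \eqref{range} contains the whole range of \cite{M}. We do not treat $\beta<0$, or $k=1$ with $s\ge\frac12$, and the constant in \eqref{stab} is not explicit.

Let us explain the method. On hyperbolic space there is no scaling, so the argument of \cite{FL,FLS} lacks one of its two test functions. Instead we use two integral identities, which force log-concave solutions with a monotone quotient to coincide. Log-concavity comes from a two-point maximum principle for an extension problem. This step is in the spirit of Korevaar \cite{K}, and is a continuous analogue of Holley's inequality \cite{H}. To obtain monotone quotients, we show that a jump process attached to each solution is stochastically monotone in the sense of Daley \cite{D}. This replaces the total positivity used by Lu \cite{L} for Riesz potentials of order at least two. Preservation of radial monotonicity also plays a role in the work \cite{XZZ} on the Choquard equation. Symmetry is proved by the integral moving plane method of \cite{CLO}, and \eqref{stab} follows the scheme of Bianchi and Egnell \cite{BE}.

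The article is arranged as follows. Section \ref{prelim} fixes the notation and collects known results. Existence is proved in Section \ref{exist} and symmetry in Section \ref{symm}. Sections \ref{qual}, \ref{uniq} and \ref{nd} contain the proofs of Theorems \ref{shape}, \ref{main} and \ref{nondeg} respectively. A kernel computation is left to the Appendix.

\section{Notations and Preliminaries}\label{prelim}

\noindent\textbf{Notations:} We put
\[
p=2^*_t-1,\quad 2^*=\frac{2N}{N-2s},\quad a=\frac{N-2s}2,\quad b=\frac{N+2s}2,\quad n=N-k+1,\quad\rho=\frac{n-1}2 .
\]
Thus $a+b=N$, $ap=b-t$ and $a>\rho$.

\subsection{Conformal Models and the Notion of Solution}
Let $M$ be $\{x'\neq0\}$ with the metric $|x'|^{-2}dx^2$ and volume $dV=|x'|^{-N}dx$. In the coordinates $z=(|x'|,x'')$, $\omega=x'/|x'|$ we have $M=\Hy^n\times\Sp^{k-1}$. Let $(r,\nu)\in[0,\infty)\times\Sp^{n-1}$ be polar coordinates of $\Hy^n$ about $o=(1,0)$, and let $X=\cosh r=(1+|x|^2)/(2|x'|)$. A function on $M$ is called \emph{radial} if it depends only on $r$. We also map $M$ into $\Sp^N\subset\R^k\times\R^n$ by
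\[
\xi=(\xi',\xi'')=(\omega\cos\theta,\nu\sin\theta),\qquad\cos\theta=1/X,\quad\sin\theta=\tanh r .
\]
Then $dr=X\,d\theta$, $dV=X^Nd\xi$, and
\[
D(x,y):=\frac{|x-y|^2}{|x'||y'|}=2\big(\cosh\dist(z_x,z_y)-\omega_x\cdot\omega_y\big)=X_xX_y|\xi_x-\xi_y|^2 .
\]

A function $u$ on $\R^N$ corresponds to $f=|x'|^au$ on $M$ and to $\hat f=X^af$ on $\Sp^N$. We carry $\cH$, $\dot H^s$, $\|\cdot\|$ and $[\,\cdot\,]$ over to $M$ without changing their names, and write $\langle\cdot,\cdot\rangle$ for the scalar product of $\cH$. Unmarked integrals and the norms $\|\cdot\|_m$ refer to $dV$. Then
\[
[f]^2=\int_{\Sp^N}\hat f\,P\hat f\,d\xi,\qquad\|f\|^2=[f]^2-\beta\|f\|_2^2\qquad(f\in\dot H^s),
\]
where $P$ is a positive multiple of the conformal fractional Laplacian of $\Sp^N$. The operator $P$ is elliptic of order $2s$, and $P^{-1}$ has kernel $\kappa|\xi-\eta|^{-2a}$ with $\kappa>0$. The Riesz potential becomes
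\[
Ig(x)=\kappa\int D(x,y)^{-a}g(y)\,dV(y)=X^{-a}P^{-1}(X^bg).
\]
By symmetry and homogeneity, $I(X^{-b})=CX^{-a}$ and
\begin{equation}\label{powers}
I|x'|^\gamma=C_\gamma|x'|^\gamma,\qquad C_\gamma<\infty\ \text{ for }|\gamma-\rho|<a-\rho .
\end{equation}

Inequality \eqref{hsm} now reads $S\|f\|_{p+1}^2\le\|f\|^2$. A \emph{solution} is a nonzero $v\in\cH$ with $v\ge0$ and $\langle v,f\rangle=\int v^pf$ for all $f\in\cH$. The norms and the notion of solution are invariant under $O(k)$ and under the isometries of $\Hy^n$. These isometries include the dilations and the translations in $x''$, which together act transitively.

\subsection{Some Known Results}
Since $k>2s$, the space $C_c^{0,1}(M)$ is dense in $\dot H^s$. So $\dot H^s$ is a dense subspace of $\cH$. With $h=|x'|^\rho$ we have the ground state representation
\begin{equation}\label{gs}
\|f\|^2=\iint\Big(\frac fh(x)-\frac fh(y)\Big)^2\frac{h(x)h(y)}{D(x,y)^b}+(\CH-\beta)\int f^2 ,
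\end{equation}
whose last term is absent if $\beta=\CH$, and the inequalities
\begin{equation}\label{emb}
\|f\|_m\le C_m\|f\|,\qquad2<m\le2^* .
\end{equation}
See \cite{FS}, \cite[Section 3]{M} and \cite[Theorems 1.2 and 1.5]{KS}. For $k=N$, \eqref{emb} follows from the Hardy and Sobolev inequalities. In particular, $\cH$ is a space of functions.

Cover $\Hy^n$ by unit balls with bounded overlap, and let $B_i$ be their products with $\Sp^{k-1}$. Restricting \eqref{gs} to $B_i\times B_i$ gives $\|f\|^2_{H^s(B_i)}\le C(e_i+\|f\|^2_{L^2(B_i)})$ with $\sum e_i\le C\|f\|^2$. With \eqref{emb}, this yields
\begin{equation}\label{cells}
\sum_i\|f\|_{H^s(B_i)}^m\le C_m\|f\|^m,\qquad2<m\le2^* .
\end{equation}
Hence $\cH$ embeds compactly in $L^2_{loc}(M)$.

\smallskip
\noindent\textbf{Extension} (\cite{GZ,CG})\textbf{:} Let $(\tau,\xi)$ be polar coordinates of $\Hy^{N+1}$. For $f\in C^\infty(\Sp^N)$, the suitably normalized Poisson integral
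\[
Ef(\tau,\xi)=C\int_{\Sp^N}(\cosh\tau-\xi\cdot\eta\,\sinh\tau)^{-b}f(\eta)\,d\eta
\]
solves $\Delta Ef+ab\,Ef=0$ in $\Hy^{N+1}$. There is $\kappa'>0$ such that, as $\tau\to\infty$,
\begin{equation}\label{expand}
Ef=e^{-a\tau}\big(f-\kappa'e^{-2s\tau}Pf+O(e^{-2\tau})\big).
\end{equation}
This expansion may be differentiated in $\tau$ and $\xi$.

\smallskip
\noindent\textbf{Perron--Frobenius theorem:} The largest eigenvalue of a compact, self-adjoint, positivity improving operator on an $L^2$ space is simple. It has a positive eigenfunction, and no other eigenvalue has a nonnegative one.

\subsection{The Green Operator}
For $g\in L^{(p+1)/p}$ define $\cG g\in\cH$ by $\langle\cG g,f\rangle=\int gf$. Then $S\|\cG g\|^2\le\|g\|^2_{(p+1)/p}$ and $S\|\cG g\|_{p+1}\le\|g\|_{(p+1)/p}$.

\begin{lem}\label{green}
We have $\cG g=\sum_{j\ge0}\beta^jI^{j+1}g$, with absolute convergence a.e.
\end{lem}

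\begin{proof}
We may assume $g\ge0$. By Hardy's inequality, $I$ has norm at most $1/\CH$ on $\dot H^s$. This proves the lemma if $\beta<\CH$.

If $\beta=\CH$, let $f_{\beta'}$ be the sum of the series with $\beta'<\beta$ in place of $\beta$. Then $\|f_{\beta'}\|^2\le\int gf_{\beta'}$, so $f_{\beta'}$ is bounded in $\cH$. Also $\langle f_{\beta'},\psi\rangle=\int g\psi-(\beta-\beta')\int f_{\beta'}\psi$ for $\psi\in C_c^{0,1}(M)$. Let $\beta'\uparrow\beta$, using weak and monotone convergence.
\end{proof}

\section{Existence of Extremals}\label{exist}

\begin{prop}\label{compact}
If $\|f_j\|_{p+1}=1$ and $\|f_j\|^2\to S$, then, after dilations and translations in $x''$, a subsequence converges in $\cH$. Every extremal is a multiple of a solution.
\end{prop}

\begin{proof}
Suppose that $\sup_i\|f_j\|_{L^2(B_i)}\to0$. For $2<m_0<m<2^*$, interpolation and \eqref{cells} give
\[
\|f_j\|_m^m\le C\sup_i\|f_j\|_{L^m(B_i)}^{m-m_0}\sum_i\|f_j\|^{m_0}_{H^s(B_i)}\longrightarrow0 .
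\]
If $t>0$, the choice $m=p+1$ gives a contradiction.

Let $t=0$, so that $\beta>0$. Testing with a Sobolev extremal gives $S<S_0$, where $S_0$ is the constant for $\beta=t=0$. We claim that $I:L^m\to L^{2^*}$ is bounded for $m>2$ close to $2$. The part of the kernel with $\dist(z_x,z_y)\le1$ is handled by Young's inequality. The rest is bounded on $L^m$, by \eqref{powers} and Schur's test with $|x'|^{\rho/2}$. It also maps $L^m$ to $L^\infty$, because it is $O(e^{-a\dist})$ and $a>\rho$. This proves the claim.

Put $g_j=|f_j|^{p-1}f_j$. Then $\|S\cG g_j-f_j\|^2\le\|f_j\|^2-S\to0$, so $\cG g_j\to0$ in $L^m$. As $\cG=I+\beta I\cG$,
\[
1+o(1)=S\int g_j\,\cG g_j\le\frac S{S_0}+C\|\cG g_j\|_m=\frac S{S_0}+o(1),
\]
again a contradiction.

After isometries we may therefore assume that $f_j\to f\ne0$ weakly and a.e. With $\sigma=\|f\|_{p+1}^{p+1}$, the Brezis--Lieb lemma \cite{BL} gives
\[
S=\|f\|^2+\lim\|f_j-f\|^2\ge S\big(\sigma^{\frac2{p+1}}+(1-\sigma)^{\frac2{p+1}}\big).
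\]
Hence $\sigma=1$ and $f_j\to f$ in $\cH$. By \eqref{gs}, passing to the absolute value strictly lowers the norm of a function that changes sign. So extremals have one sign, and they are multiples of solutions.
\end{proof}

\section{Hyperbolic Symmetry of Positive Solutions}\label{symm}

In Sections \ref{symm}--\ref{uniq}, $v=|x'|^au$ is an arbitrary solution, and $W=v^{p-1}$. By Lemma \ref{green}, $v=I(\beta v+v^p)$ and $(\beta I)^jv\to0$ a.e. The first identity defines $v$ at every point, with values in $(0,\infty]$. In $\R^N$ it reads
\[
u=\kappa|x|^{-2a}*F,\qquad F=\beta|x'|^{-2s}u+|x'|^{-t}u^p .
\]

\begin{prop}\label{sym}
The function $u$ is radial and nonincreasing in $x'$. After a dilation and a translation in $x''$, $v$ is radial, strictly decreasing and locally Lipschitz, and $q:=-v_r/v$ satisfies $0\le q\le a$.
\end{prop}

We call a solution in this position \emph{centred}.

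\begin{proof}
We use two families of reflections $x\mapsto x_\lambda$ across $\partial\Omega_\lambda$.
\begin{itemize}
\item[(a)] $\Omega_\lambda=\{x_1<\lambda\}$, $\lambda\le0$, with $u_\lambda=u(x_\lambda)$ and $F_\lambda=F(x_\lambda)$.
\item[(b)] $\Omega_\lambda=\{|x|<e^\lambda\}$, $\lambda\in\R$, with $u_\lambda=(e^\lambda/|x|)^{2a}u(x_\lambda)$ and $F_\lambda=(e^\lambda/|x|)^{2b}F(x_\lambda)$.
\end{itemize}
The inversions in (b) are reflections of $\Hy^n$, and there $|x'|^au_\lambda=v(x_\lambda)$. In both cases we have, a.e.\ in $\Omega_\lambda$,
\begin{equation}\label{reflect}
u_\lambda(x)=u(x)+\int_{\Omega_\lambda}K_\lambda(x,y)(F_\lambda-F)(y)\,dy,\qquad0<K_\lambda\le\kappa|x-y|^{-2a},
\end{equation}
where $K_\lambda$ is the Riesz kernel minus its reflection. If $F\le F_\lambda$ a.e.\ in $\Omega_\lambda$, this holds at every point. Moreover
\[
F_\lambda\ge\beta|x'|^{-2s}u_\lambda+|x'|^{-t}u_\lambda^p\quad\text{in }\Omega_\lambda ,
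\]
with equality in case (b) and strict inequality in case (a) when $\lambda<0$.

\textbf{Step 1:} Let $w_\lambda=|x'|^a(u-u_\lambda)^+\one_{\Omega_\lambda}$. Then $w_\lambda\le v$ and $w_\lambda\le I(\beta w_\lambda+pWw_\lambda)$. Iteration gives $w_\lambda\le\cG(pWw_\lambda)$, and so
\[
S\|w_\lambda\|_{p+1}\le p\,\|v\one_{\{w_\lambda>0\}}\|_{p+1}^{p-1}\|w_\lambda\|_{p+1}.
\]
Thus $w_\lambda=0$ whenever $\int_{\{w_\lambda>0\}}v^{p+1}$ is small. This is the case for $\lambda$ near $-\infty$. It is also the case near any $\lambda_0$ with $u<u_{\lambda_0}$ a.e.\ in $\Omega_{\lambda_0}$, because $u_\lambda\to u_{\lambda_0}$ locally in measure.

Let $\bar\lambda$ be the supremum of those $\lambda$ for which $w_{\lambda'}=0$ for all $\lambda'\le\lambda$. By \eqref{reflect}, $\bar\lambda=0$ in case (a). Since the direction $x_1$ in $\R^k$ is arbitrary, $u$ is radial and nonincreasing in $x'$.

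In case (b), $w_\lambda=0$ implies that $\Omega_\lambda$ carries at most half of $\int v^{p+1}$, and exactly half only if $u=u_\lambda$. Hence $\bar\lambda<\infty$ and $u=u_{\bar\lambda}$. For $\lambda<\bar\lambda$ we have $u<u_\lambda$ at every point of $\Omega_\lambda$ where $u$ is finite.

\textbf{Step 2:} By Step 1, $v$ is a function on $\Hy^n$, and $v(z')\le e^{a\dist(z,z')}v(z)$ whenever $z'$ lies vertically above $z$. This applies to all isometric images of $v$, so the inequality holds for all $z,z'$. Thus $v$ is finite and $\log v$ is $a$-Lipschitz. Since $v\in L^{p+1}$, it tends to zero at infinity.

Move a maximum point of $v$ to $o$. In case (b), the strict inequality shows that $\Omega_{\bar\lambda}$ contains no maximum point, and by symmetry neither does its mirror image. Hence $\bar\lambda=0$. The same holds for every rotation of $v$ about $o$. So $v$ is radial and strictly decreasing.
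\end{proof}

From now on $v$ is centred, and $\cV=\beta+pW$.

\begin{lem}\label{odd}
There is $\eps>0$ such that, for $f$ odd in $x_1$,
\begin{align}
(1+\eps)\int\cV f\,I(\cV f)&\le\int\cV f^2&&(f\in L^2(M)),\label{odd1}\\
(1+\eps)\,p\int Wf^2&\le\|f\|^2&&(f\in\cH).\label{odd2}
\end{align}
\end{lem}

\begin{proof}
On $\{x_1<0\}$, Proposition \ref{sym} gives $0\le\partial_1u\le2a|x_1||x'|^{-2}u$ a.e. Since $W$ is bounded and $(\beta,t)\ne(0,0)$, we have $2s\beta+tW\ge2a\eps\cV$ for some $\eps>0$. Therefore
\[
\partial_1F=|x'|^{-2s}\Big(\cV\,\partial_1u+\frac{|x_1|}{|x'|^2}(2s\beta+tW)u\Big)\ge(1+\eps)|x'|^{-2s}\cV\,\partial_1u,
\]
and $\partial_1F>0$. Divide \eqref{reflect}, case (a), by $2|\lambda|$ and let $\lambda\uparrow0$. Fatou's lemma gives $\partial_1u\ge\int_{\Omega_0}K_0\,\partial_1F\,dy$. By the Cauchy--Schwarz inequality, for every $H$,
\[
\iint_{\Omega_0\times\Omega_0}K_0|H(x)H(y)|\,dx\,dy\le\int_{\Omega_0}H^2\frac{\partial_1u}{\partial_1F}\,dx\le\frac1{1+\eps}\int_{\Omega_0}\frac{|x'|^{2s}H^2}{\cV}\,dx .
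\]
The choice $H=|x'|^{-b}\cV f$ gives \eqref{odd1}.

For odd $f\in\dot H^s$ we have $(\int\cV f^2)^2\le[f]^2\int\cV f\,I(\cV f)$. Hence $[f]^2\ge(1+\eps)\int\cV f^2$, and \eqref{odd2} follows by density.
\end{proof}

\section{Qualitative Properties of Solutions}\label{qual}

\subsection{Monotonicity on the Sphere}

\begin{prop}\label{incr}
The function $\hat v=X^av$ is nondecreasing, that is, $q\le a\tanh r$. Consequently $X^{2s}W=X^t\hat v^{p-1}$ and $X^bv^p=X^t\hat v^p$ are nondecreasing.
\end{prop}

\begin{proof}
We have $\hat v=P^{-1}\Phi$ with $\Phi=\beta X^{2s}\hat v+X^t\hat v^p$. Here $\Phi\in L^1(\Sp^N)$, since $\hat v$ is finite. From $\hat v_\theta=X(a\tanh r-q)\hat v$ and $0\le q\le a$ we get, with $\psi=\max(-\hat v_\theta,0)$,
\[
\psi\le a\hat v/X,\qquad|\Phi_\theta|\le CX\Phi,\qquad\Phi_\theta\ge-X^{2s}\cV\psi .
\]

By $O(k)\times O(n)$ invariance, $P^{-1}(f(\theta)\omega_1\nu_1)=(Qf)(\theta)\omega_1\nu_1$ for a symmetric operator $Q$. The kernel of $P^{-1}$ is a convex function $g$ of $\xi\cdot\eta$, so
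\[
g(e+A+B)-g(e+A-B)-g(e-A+B)+g(e-A-B)\ge0\qquad(A,B\ge0).
\]
Taking $A=\xi_1'\eta_1'$ and $B=\xi_1''\eta_1''$, we see that $Q$ preserves positivity.

The rotation field $R=\xi_1'\partial_{\xi_1''}-\xi_1''\partial_{\xi_1'}$ commutes with $P^{-1}$, and $Rf(\theta)=f_\theta\,\omega_1\nu_1$. Let $0\le\chi\in C_c^\infty(0,\pi/2)$. The function $\Xi=P^{-1}(\chi\omega_1\nu_1)$ is smooth and odd in $\xi_1'$, so $|\Xi|\le C/X$. Together with $\Phi\in L^1$, this justifies, by a cutoff near $\theta=\pi/2$, the last integration by parts in
\[
\int_{\Sp^N}\hat v_\theta\,\chi\,\omega_1^2\nu_1^2\,d\xi=-\int_{\Sp^N}\Phi\,R\Xi\,d\xi=\int_{\Sp^N}\Phi_\theta\,(Q\chi)\,\omega_1^2\nu_1^2\,d\xi .
\]
It follows that $\psi\le Q(X^{2s}\cV\psi)$.

Let $f=X^{-a}\psi\,\omega_1\nu_1$. The last inequality gives $\int\cV f^2\le\int\cV f\,I(\cV f)$. Also $|f|\le av/X$, which lies in $L^2(M)$ by H\"older's inequality, because $2\frac{p+1}{p-1}\ge\frac Ns>2\rho$. Now \eqref{odd1} forces $f=0$.
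\end{proof}

\subsection{The Linearized Operator}
Since $W$ is bounded and belongs to $L^{(p+1)/(p-1)}$, the embedding $\cH\subset L^2(W dV)$ is compact. So $\cT f=\cG(Wf)$ is a compact, nonnegative, self-adjoint operator on $L^2(W dV)$. By Lemma \ref{green} it improves positivity. The same is true on the subspace of functions odd in $\nu_1$, regarded as functions on $\{\nu_1>0\}$. Indeed, $D(x,y)$ increases when one of two points of this set is reflected.

Clearly $\cT v=v$. Let $v_\delta$ be the solution obtained by moving the centre of $v$ a distance $\delta$ in the direction $e_i$. For small $\delta$,
\begin{equation}\label{shift}
|v_\delta-v|\le C\delta v,\qquad(v_\delta-v)/\delta\to Z_i:=qv\nu_i\ \text{ a.e.}
\end{equation}
From $v_\delta=\cG v_\delta^p$ and dominated convergence, the limit also holds in $\cH$, and $\cT Z_i=Z_i/p$. The Perron--Frobenius theorem gives
\begin{equation}\label{rayleigh}
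\min_{f\in\cH}\frac{\|f\|^2}{\int Wf^2}=1,\qquad\min_{f\in\cH\text{ odd in }\nu_1}\frac{\|f\|^2}{\int Wf^2}=p ,
\end{equation}
and the minimizers are the multiples of $v$ and of $Z_1$ respectively.

\subsection{Extension and a Comparison Principle}
By \eqref{rayleigh}, $q$ is the quotient of the profiles of two ground states. We first study such quotients for smooth potentials.

\begin{prop}\label{compare}
Let $f_0(\theta)$ and $f_1(\theta)\nu_1$ be smooth on $\Sp^N$, with $f_0$ and $f_1/\sin\theta$ positive on $[0,\pi/2]$. Suppose that
\[
Pf_0=V(\theta)f_0,\qquad P(f_1\nu_1)=\big(V(\theta)+Y(\theta)\big)f_1\nu_1 ,
\]
where $V$ is nondecreasing and $Y$ is positive and strictly increasing. Then $f_1/f_0$ is nondecreasing.
\end{prop}

\begin{proof}
Write $Ef_0=U_0(\tau,\theta)$ and $E(f_1\nu_1)=U_1(\tau,\theta)\nu_1$. The Poisson formula gives $U_0>0$ and $U_1\ge0$. Put $\ell=\log U_0$ and $c(\theta)=(n-1)\cot\theta-(k-1)\tan\theta$.

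\textbf{Step 1:} We show that $\ell_{\tau\theta}\ge0$. The extension equation reads
\[
\sinh^2\!\tau\,(\ell_{\tau\tau}+\ell_\tau^2+N\coth\tau\,\ell_\tau+ab)+\ell_{\theta\theta}+\ell_\theta^2+c\,\ell_\theta=0 .
\]
Let $m=U_0^2\sinh^N\!\tau\,\sin^{n-1}\!\theta\,\cos^{k-1}\!\theta$ and $\Theta=m\,\ell_{\tau\theta}$. Applying $\partial_\tau\partial_\theta$, we obtain
\[
\partial_\tau\big(m^{-1}\sinh^2\!\tau\;\Theta_\tau\big)+\partial_\theta\big(m^{-1}\Theta_\theta\big)=0 .
\]
The function $\Theta$ vanishes for $\tau=0$. It also vanishes for $\theta\in\{0,\pi/2\}$, where $\ell_\theta=0$ by symmetry. By \eqref{expand} and $N-2a=2s$, it converges uniformly as $\tau\to\infty$ to a positive multiple of $f_0^2V_\theta\sin^{n-1}\!\theta\cos^{k-1}\!\theta\ge0$. The maximum principle gives $\Theta\ge0$.

\textbf{Step 2:} The function $h=U_1/U_0$ is continuous on $[0,\infty]\times[0,\pi/2]$ and vanishes if $\tau=0$ or $\theta=0$. It satisfies
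\[
\cL h=\frac{n-1}{\sin^2\theta}\,h,\qquad
\cL=\underbrace{\sinh^2\!\tau\,\big(\partial_\tau^2+(N\coth\tau+2\ell_\tau)\partial_\tau\big)}_{\cL_\tau}+\underbrace{\partial_\theta^2+(c+2\ell_\theta)\partial_\theta}_{\cL_\theta}.
\]
It extends smoothly and evenly across $\theta=\pi/2$, where $\cL_\theta$ is to be read as $k\partial_\theta^2$. By \eqref{expand},
\begin{equation}\label{hexp}
h(\tau,\theta)=h_\infty(\theta)\big(1-\kappa'e^{-2s\tau}Y(\theta)\big)+o(e^{-2s\tau}),\qquad h_\infty=f_1/f_0 .
\end{equation}

Suppose that $\Lambda:=\sup_{0<\theta_1\le\theta_2}h_\infty(\theta_1)/h_\infty(\theta_2)>1$. As $h_\infty/\sin\theta$ is positive and continuous on $[0,\pi/2]$, the supremum is attained at some $0<\theta_1^*<\theta_2^*$. On the compact set of pairs $y_i=(\tau_i,\theta_i)$ with $\tau_1\le\tau_2\le\infty$ and $\theta_1\le\theta_2$, consider
\[
\Psi(y_1,y_2)=h(y_1)-\Lambda h(y_2).
\]
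We have $\Psi\le0$ if $\tau_1\in\{0,\infty\}$ or $\theta_1=0$. On the other hand, \eqref{hexp} and $Y(\theta_1^*)<Y(\theta_2^*)$ give $\Psi((\tau,\theta_1^*),(\tau,\theta_2^*))>0$ for large $\tau$. So $\max\Psi=2\delta>0$.

On $\{\Psi\ge\delta\}$ we have $\theta_1>0$, and $\tau_1$ stays in a compact subset of $(0,\infty)$. Choose $\lambda>0$ so large that $\cL e^{-\lambda\tau}>0$ for $\tau$ in that subset. Put
\[
h^1=h+\delta e^{-\lambda\tau},\qquad h^2=\Lambda h,
\]
and let $(y_1,y_2)$ maximize $h^1(y_1)-h^2(y_2)$. Then $\Psi(y_1,y_2)\ge\delta$. Also $\tau_2<\infty$, because \eqref{hexp} gives $h(\tau,\theta_2)<h_\infty(\theta_2)$ for large $\tau$.

\textbf{Step 3:} We claim that $\cL_\sigma h^1(y_1)\le\cL_\sigma h^2(y_2)$ for each coordinate $\sigma\in\{\tau,\theta\}$.

If $\sigma_1<\sigma_2$, the two values can be varied separately. Hence both first $\sigma$-derivatives vanish, and $h^1_{\sigma\sigma}(y_1)\le0\le h^2_{\sigma\sigma}(y_2)$. The claim follows.

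If $\sigma_1=\sigma_2$, we may vary them together, and we may also decrease $\sigma_1$ alone. This gives
\[
h^1_\sigma(y_1)=h^2_\sigma(y_2)\ge0,\qquad h^1_{\sigma\sigma}(y_1)\le h^2_{\sigma\sigma}(y_2).
\]
The coefficients of $\cL_\sigma$ at the two points agree, except for $\ell_\sigma$. By Step 1, $\ell_\sigma(y_1)\le\ell_\sigma(y_2)$. The claim follows again.

Adding the two inequalities, we find
\[
\frac{n-1}{\sin^2\theta_1}\,h(y_1)<\cL h^1(y_1)\le\cL h^2(y_2)=\frac{n-1}{\sin^2\theta_2}\,\Lambda h(y_2).
\]
This contradicts $\theta_1\le\theta_2$ and $\Psi(y_1,y_2)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{shape}}
\begin{proof}
By Propositions \ref{sym} and \ref{incr}, it remains to prove that $q$ is nondecreasing and that \eqref{lower} holds.

Put $B_j=\beta(\cos^2\theta+1/j)^{-s}$, which increases to $\beta X^{2s}$. By Proposition \ref{incr}, we can choose smooth, strictly increasing functions $A_j$ of $\sin^2\theta\in[0,1]$ with $0<A_j\le X^{2s}W$ and $A_j\to X^{2s}W$ on $M$. Let $\lambda_{0,j}$ and $\lambda_{1,j}$ be the minima of
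\[
\frac{\int_{\Sp^N}(fPf-B_jf^2)\,d\xi}{\int_{\Sp^N}A_jf^2\,d\xi}
\]
over the functions in $H^s(\Sp^N)$ of the form $f(\theta)$ and $f(\theta)\nu_1$ respectively. This quotient dominates the one in \eqref{rayleigh}, evaluated at $X^{-a}f$, and converges to it for each fixed $f$. Averaging over $O(k)\times O(n)$ shows that $\dot H^s$ is dense in $\cH$ within each of the two classes. Hence $\lambda_{0,j}\to1$ and $\lambda_{1,j}\to p$.

The minimizers $f_{0,j}$ and $f_{1,j}\nu_1$ are smooth by elliptic regularity. In their classes they are top eigenfunctions of $P^{-1}(B_j+\lambda_{i,j}A_j)$, so their profiles can be taken positive. Moreover $f_{1,j}\ge c_j\sin\theta$ with $c_j>0$, because on a hemisphere the odd part of the kernel of $P^{-1}$ is at least a positive multiple of $\xi_1''\eta_1''$. For large $j$, apply Proposition \ref{compare} with
\[
V=B_j+\lambda_{0,j}A_j,\qquad Y=(\lambda_{1,j}-\lambda_{0,j})A_j .
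\]
It shows that $f_{1,j}/f_{0,j}$ is nondecreasing.

The functions $X^{-a}f_{0,j}$ and $X^{-a}f_{1,j}\nu_1$ are minimizing sequences for \eqref{rayleigh}. After normalization they converge in $L^2(WdV)$ to $v$ and $Z_1$. Hence $q$ is nondecreasing, after modification on a null set.

Let $\gamma=a-\tilde\alpha\ge\rho$. We claim that $q\le\gamma$. For $\beta=0$ this is already known. For $\beta>0$, the definition of $\tilde\alpha$ means that $\beta C_\gamma=1$ in \eqref{powers}. If $q>\gamma$ somewhere, monotonicity gives $v\le CX^{-\gamma'}$ with $\gamma'>\gamma$, and so $\int v|x'|^\gamma<\infty$. Integrating $v=I(\beta v+v^p)$ against $|x'|^\gamma$ then gives $\int v^p|x'|^\gamma=0$, which is false. Thus $v\ge v(0)e^{-\gamma r}$, and this is \eqref{lower}.
\end{proof}

\section{Uniqueness of Positive Solutions}\label{uniq}

\subsection{Solutions with a Monotone Quotient}
For every centred solution, $q$ is nondecreasing, positive on $(0,\infty)$, and tends to $0$ as $r\to0$.

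\begin{lem}\label{cross}
Let $q,q_*$ belong to two centred solutions. Let $G\in L^1(M)$ be radial, with $G>0$ near $r=0$. Suppose that, for some $r_0>0$, $G\ge0$ for $r<r_0$ and $G\le0$ for $r>r_0$. If $\int G=0$, then $\int G\,qq_*<0$.
\end{lem}

\begin{proof}
The function $G\,\big(qq_*-(qq_*)(r_0)\big)$ is nonpositive, and it is negative near $r=0$.
\end{proof}

\begin{prop}\label{ordered}
If $v,v_*$ are centred solutions and $v_*/v$ is nonincreasing, then $v_*=v$.
\end{prop}

\begin{proof}
Let $G=vv_*(v_*^{p-1}-v^{p-1})$. Computing $\langle v,v_*\rangle$ from each of the two equations gives $\int G=0$. Computing $\sum_i\langle qv\nu_i,q_*v_*\nu_i\rangle$ from each of the two linearized equations gives $\int G\,qq_*=0$. If $G\not\equiv0$, it takes both signs, and so it satisfies the hypotheses of Lemma \ref{cross}. This is a contradiction.
\end{proof}

\subsection{Order Preserving Properties of the Green Operator}
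Let $\varphi(r)$ be the mean of $(\cosh r-\nu_1\sinh r)^{-\rho}$ over $\nu\in\Sp^{n-1}$, that is, the spherical mean of $|x'|^\rho$. Then $-\Delta_{\Hy^n}\varphi=\rho^2\varphi$ and $I\varphi=C_\rho\varphi$. The function $X^\rho\varphi$ is nondecreasing, being even and convex in $\tanh r$.

Let $J_\gamma(r,r')$ be the mean of $D(x,y)^{-\gamma}$ over $\{r_y=r'\}$, where $r_x=r$. The next lemma is proved in the Appendix.

\begin{lem}\label{kernel}
Let $\gamma\in\{a,b\}$. As functions of $r$, both $X^\gamma J_\gamma(r,r')$ and $J_\gamma(r,r')/\varphi(r)$ are nondecreasing on $(0,r')$ and nonincreasing on $(r',\infty)$.
\end{lem}

\begin{lem}\label{cones}
Let $g\in L^{(p+1)/p}$ be radial and nonnegative.
\begin{itemize}
\item[(i)] If $X^bg$ is nondecreasing, so is $X^a\cG g$.
\item[(ii)] If $g/\varphi$ is nonincreasing, so is $\cG g/\varphi$.
\end{itemize}
Moreover, $v/\varphi$ is nonincreasing for every centred solution $v$.
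\end{lem}

\begin{proof}
By Lemma \ref{green} and $a<b$, it suffices to prove (i) and (ii) with $I$ in place of $\cG$, for any $g\ge0$ with the stated monotonicity. By superposition we may take $g=X^{-b}\one_{\{r>R\}}$ in (i) and $g=\varphi\one_{\{r<R\}}$ in (ii). Then $Ig$ is continuous. Where $g$ vanishes, Lemma \ref{kernel} gives the required monotonicity. On the complement, apply the same lemma to
\[
Ig=CX^{-a}-I(X^{-b}\one_{\{r<R\}}),\qquad\text{respectively}\qquad Ig=C_\rho\varphi-I(\varphi\one_{\{r>R\}}).
\]

Since $W$ is decreasing, (ii) shows that $\cT^j(\varphi\one_{\{r<1\}})/\varphi$ is nonincreasing for every $j$. By \eqref{rayleigh}, $\cT^j(\varphi\one_{\{r<1\}})$ converges to a positive multiple of $v$.
\end{proof}

Regard $d\mu=v^{p+1}dV$ as a finite measure in the variable $r$. For $\psi\in L^2(\mu)$ put
\[
\cK\psi=v^{-1}\cG(v^p\psi)=v^{-1}\cT(v\psi).
\]

\begin{prop}\label{monotone}
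If $\psi$ is bounded and nondecreasing, then so is $\cK\psi$.
\end{prop}

\begin{proof}
Since $\cK1=1$, we may assume $0\le\psi\le1$. Put
\[
\Gamma(r,r')=\frac{J_b(r,r')}{v^p(r)v^p(r')},\qquad\cE(\phi)=\iint\big(\phi(r)-\phi(r')\big)^2\,\Gamma(r,r')\,d\mu(r)\,d\mu(r').
\]
We have
\[
\frac{J_b}{v^p}=\frac{J_b}\varphi\cdot\frac\varphi v\cdot\frac1W=\frac{X^bJ_b}{X^bv^p}.
\]
By Lemmas \ref{kernel} and \ref{cones} and Proposition \ref{incr}, it follows that $\Gamma(\cdot,r')$ is nondecreasing on $(0,r')$ and nonincreasing on $(r',\infty)$.

For radial $\phi\in C^{0,1}_c(M)$, testing \eqref{eq} with $u\phi^2$ gives the ground state representation
\begin{equation}\label{gsv}
\|v\phi\|^2=\cE(\phi)+\int\phi^2\,d\mu .
\end{equation}
The integrals in this computation converge absolutely, as $u$ is locally Lipschitz in $M$ and $\hat v\in L^1(\Sp^N)$. By density, \eqref{gsv} holds whenever $v\phi\in\cH$ is radial. Thus $\cK\psi$ is the unique minimizer, among such $\phi$, of
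\[
\mathcal F(\phi)=\cE(\phi)+\int(\phi-\psi)^2\,d\mu .
\]

\textbf{Step 1:} Define $\mathcal F_j$ by replacing $\Gamma$ with $\Gamma_j=\min(\Gamma,j)$, which has the same monotonicity. The minimizer $\phi_j$ of $\mathcal F_j$ on $L^2(\mu)$ solves $\phi_j-L_j\phi_j=\psi$, where
\[
L_j\phi(r)=2\int\big(\phi(r')-\phi(r)\big)\Gamma_j(r,r')\,d\mu(r').
\]
Let $A=2j\int d\mu$ and $\Pi=1+L_j/A$, a Markov operator. Then
\[
\Pi\one_{(R,\infty)}(r)=
\begin{cases}
\frac2A\int_{r'>R}\Gamma_j(r,r')\,d\mu(r'),&r\le R,\\[3pt]
1-\frac2A\int_{r'\le R}\Gamma_j(r,r')\,d\mu(r'),&r>R .
\end{cases}
\]
Both branches are nondecreasing. By the choice of $A$, every value of the first is at most every value of the second. So $\Pi$ preserves nondecreasing functions. Hence
\[
\phi_j=\sum_{i\ge0}\frac{A^i}{(1+A)^{i+1}}\,\Pi^i\psi
\]
is nondecreasing, with values in $[0,1]$.

\textbf{Step 2:} A subsequence of $\phi_j$ converges pointwise to a nondecreasing $\phi$. By Fatou's lemma,
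\[
\mathcal F(\phi)\le\liminf\mathcal F_j(\phi_j)\le\mathcal F(\cK\psi).
\]
It remains to check that $v\phi\in\cH$. Choose radial $\chi_i\in C_c^{0,1}(M)$ with $v\chi_i\to v$ in $\cH$, and truncate them so that $0\le\chi_i\le1$. By \eqref{gsv}, $\cE(\chi_i)$ is bounded and $\chi_i\to1$ in $L^2(\mu)$. Also $\cE(\chi_i\phi)\le2\cE(\chi_i)+2\cE(\phi)$. So $v\chi_i\phi$ is a compactly supported $H^s$ function, and it is bounded in $\cH$ by \eqref{gsv}. Its weak limit is $v\phi$. Therefore $\phi=\cK\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Let $v_1,v_2$ be centred solutions. Let $\mathcal A$ be the set of positive continuous radial functions $f$ such that
\[
f(0)=1,\qquad X^af\text{ is nondecreasing},\qquad f/v_1\text{ and }f/v_2\text{ are nonincreasing}.
\]
This set is convex, and it contains $X^{-a}$ by Proposition \ref{incr}. Its elements satisfy $f\le v_1/v_1(0)$ and $|f_r|\le af$. Hence $\mathcal A$ is compact in $L^{p+1}$.

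Let $f\in\mathcal A$. Since $X^bf^p=X^t(X^af)^p$, Lemma \ref{cones}(i) shows that $X^a\cG f^p$ is nondecreasing. If $\cK_i$ is the operator attached to $v_i$, then
\[
\cG f^p/v_i=\cK_i\big((f/v_i)^p\big),
\]
which is bounded and nonincreasing by Proposition \ref{monotone}. These two properties imply that $\log\cG f^p$ is $a$-Lipschitz. So $f\mapsto\cG f^p/(\cG f^p)(0)$ maps $\mathcal A$ into itself. It is continuous, because for such functions convergence in $L^{p+1}$ implies locally uniform convergence.

By Schauder's theorem this map has a fixed point. A multiple $v_*$ of the fixed point is a centred solution, and $v_*/v_1$, $v_*/v_2$ are nonincreasing. Proposition \ref{ordered} gives $v_1=v_*=v_2$. The theorem now follows from Propositions \ref{compact} and \ref{sym}.
\end{proof}

\section{Nondegeneracy and Stability}\label{nd}

Let $v$ be the centred solution. By Theorem \ref{main} it is an extremal, so $S=\|v\|_{p+1}^{p-1}$. If $\langle w,v\rangle=0$ and $\|w\|=1$, Taylor expansion gives, uniformly in $w$,
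\begin{equation}\label{second}
\|v+\delta w\|^2-S\|v+\delta w\|_{p+1}^2=\delta^2\Big(1-p\int Ww^2\Big)+o(\delta^2).
\end{equation}
In particular $\cT\le1/p$ on the orthogonal complement of $v$.

\subsection{Proof of Theorem \ref{nondeg}}
\begin{proof}
\textbf{Step 1:} Dilations and translations move the centre of $v$ in all $n$ directions. So the functions listed in the theorem span the same space as $Z_1,\dots,Z_n$.

Let $\cT w=w/p$, with $w$ orthogonal to all $Z_i$. By \eqref{rayleigh}, the odd part of $w$ under any reflection of $\Hy^n$ fixing $o$ vanishes. By \eqref{odd2}, so does its odd part under any reflection of $\R^k$. Hence $w$ is radial.

Suppose that $w\ne0$. On the functions of mean zero in $L^2(\mu)$, the powers $(p\cK)^j$ then converge strongly to a nonzero projection. The bounded monotone functions of mean zero span a dense subspace, so one of them is not annihilated by this projection. Proposition \ref{monotone} thus gives a nonincreasing $\phi\ne0$ with $\cK\phi=\phi/p$ and $\int\phi\,d\mu=0$.

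Compute $\langle v\phi,v_\delta-v\rangle$ once from the equation for $v\phi$ and once from those for $v_\delta$ and $v$. This gives
\[
\int v\phi\,\big(v_\delta^p-v^p-pv^{p-1}(v_\delta-v)\big)=0 .
\]
Divide by $\delta^2$, let $\delta\to0$ using \eqref{shift}, and sum over the directions $e_i$. We obtain $\int\phi\,q^2\,d\mu=0$. This contradicts Lemma \ref{cross} with $G=v^{p+1}\phi$. Hence $w=0$.

\textbf{Step 2:} By Step 1 and the compactness of $\cT$, there is $c_0>0$ such that $p\int Ww^2\le(1-c_0)\|w\|^2$ for all $w$ orthogonal to $v,Z_1,\dots,Z_n$.

Suppose that \eqref{stab} fails. Then there are $f_j\notin\mathcal M$ with $\|f_j\|=1$ and
\[
\|f_j\|^2-S\|f_j\|_{p+1}^2=o\big(\dist(f_j,\mathcal M)^2\big).
\]
Proposition \ref{compact} gives $\dist(f_j,\mathcal M)\to0$. The distance is attained, because the isometric images of $v$ tend weakly to zero as their centres go to infinity. After an isometry and a multiplication by a constant, the nearest point is $v$. Then $f_j=v+\delta_jw_j$, where $\delta_j=\dist(f_j,\mathcal M)\to0$, $\|w_j\|=1$, and $w_j$ is orthogonal to $v,Z_1,\dots,Z_n$. By \eqref{second}, the left side of \eqref{stab} for $f_j$ is at least $(c_0+o(1))\delta_j^2$. This is a contradiction.
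\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{kernel}}
\begin{proof}
Note that $2\gamma+2-N=2\pm2s>0$. With $Y=\xi\cdot\eta\in[-1,1)$,
\[
\Delta_{\Sp^N}(1-Y)^{-\gamma}=\gamma(1-Y)^{-\gamma-1}\big[(\gamma+1)(1+Y)-NY\big]>0,
\]
since the bracket is affine in $Y$ and positive at $Y=\pm1$. So $X^\gamma J_\gamma(\cdot,r')$ is a function of $\theta$ that is smooth and subharmonic on $\Sp^N\setminus\{\theta=\theta'\}$, where $\theta'$ corresponds to $r'$. Apply the divergence theorem on $\{\theta<\theta_0\}$ for $\theta_0<\theta'$, and on $\{\theta>\theta_0\}$ for $\theta_0>\theta'$. This gives both assertions about $X^\gamma J_\gamma$.

Since $X^\gamma\varphi$ is nondecreasing, it follows that $J_\gamma/\varphi$ is nonincreasing on $(r',\infty)$.

Finally, put $Y=\omega_x\cdot\omega_y$ and $H=D/2=\cosh\dist(z_x,z_y)-Y$. Direct differentiation gives
\[
\Delta_MH^{-\gamma}=\gamma(\gamma-2\rho)H^{-\gamma}+\gamma(2\gamma+2-N)\,YH^{-\gamma-1}.
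\]
The mean of the last term over $\omega_y$ is nonnegative, as one sees by pairing $\omega_y$ with $-\omega_y$. Also $\gamma(\gamma-2\rho)\ge-\rho^2$. Therefore
\[
\operatorname{div}\big(\varphi^2\nabla(J_\gamma/\varphi)\big)=\varphi\,(\Delta_{\Hy^n}+\rho^2)J_\gamma\ge0\qquad\text{for }r<r' .
\]
Integration over balls about $o$ shows that $J_\gamma/\varphi$ is nondecreasing on $(0,r')$.
\end{proof}

\end{document}
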